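\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cMF}{\mathcal{MF}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
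\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bw}{\mathbf w}
\newcommand{\sm}{\smallsetminus}
\newcommand{\s}{\sigma}
\newcommand{\e}{\epsilon}

\title{Grassmannian cluster categories coming from cyclic posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Igusa and Todorov attach to a cyclic poset a Frobenius category of factorizations $d^2=t$. For a discrete cyclically ordered set they show that its stable category is a $2$-Calabi-Yau cluster category. We prove both statements for $d^k=t$, for every $k\ge2$ and over every discrete valuation ring. We also classify the cluster tilting subcategories generated by objects of rank one. They are given by the maximal noncrossing collections of $k$-subsets having a flag of fountains at each limit point.
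\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This paper joins two constructions of cluster categories. Igusa and Todorov \cite{IT} use matrix factorizations over a cyclic poset to categorify the diagonals of a polygon which may have infinitely many vertices and limit points. Jensen, King and Su \cite{JKS} use Cohen-Macaulay modules to categorify the $k$-element subsets of a finite polygon, that is, the Pl\"ucker coordinates of a Grassmannian. We treat all $k$ and all of these polygons at once.

Let $R$ be a discrete valuation ring with uniformizer $t$ and residue field $\kk$. A cyclic poset $X$ has an additive $R$-linear category $\cP(X)$. An automorphism $\phi$ of $X$ which is \emph{$k$-admissible} (Definition \ref{def:MF}) gives natural maps $\eta_P:P\to\phi P$. We let $\cMF^k_\phi(X)$ be the category of pairs $(P,d)$, with $P\in\cP(X)$ and $d\in\End(P)$, such that
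\begin{enumerate}
\item $d^k$ is multiplication by $t$,
\item $d$ factors through $\eta_P$.
\end{enumerate}

\begin{thmA}
For every $k\ge2$, every cyclic poset $X$ and every $k$-admissible $\phi$, the category $\cMF^k_\phi(X)$ is Frobenius.
\end{thmA}

Call a cyclically ordered set $Z$ \emph{discrete} if each element has a successor and a predecessor. Its cardinality and its set of limit points are not restricted. Let $\cC^k(Z)$ be the stable category of $\cMF^k_\phi(Z)$, where $\phi$ is the successor map. Our main theorem is the following.

\begin{thmB}
Let $k\ge2$ and let $Z$ be discrete with more than $k$ elements. Then $\cC^k(Z)$ is a Hom-finite Krull-Schmidt $2$-Calabi-Yau triangulated category over $\kk$. It has cluster tilting subcategories, and they form a cluster structure in the sense of \cite{BIRS}. More generally, the weakly cluster tilting subcategories with sink maps form a cluster structure, and this contains every cluster structure consisting of weakly cluster tilting subcategories.
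\end{thmB}

For $k=2$ these theorems give the Frobenius category of \cite[\S1.4]{IT} and the cluster category of \cite[Theorem 2.4.1]{IT}. The proof in \cite{IT} uses the fact that every indecomposable object is a diagonal. For $k\ge3$ there are in general indecomposable objects of higher rank, and mutation produces them.

The objects of rank one are still combinatorial: there is one, $E(I)$, for each $k$-subset $I\subset Z$. Two $k$-subsets $I,J$ \emph{cross} if two points of $I\sm J$ alternate around the circle with two points of $J\sm I$. Let $\cX$ be a collection of pairwise noncrossing $k$-subsets, let $a$ be a limit point of $Z$, and let $K\subset Z$ have fewer than $k$ elements. We call $K$ a \emph{fountain} at $a$ if on each side of $a$, and arbitrarily near $a$, there is a set $B$ with $K\cup B\in\cX$. We call $K$ a \emph{leapfrog} at $a$ if there are such sets $B$, arbitrarily near $a$, having points on both sides of $a$.

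\begin{thmC}
For a noncrossing collection $\cX$ put $E(\cX)=\add\{E(I): I\in\cX\}$. The following are equivalent.
\begin{enumerate}
\item $E(\cX)$ is cluster tilting.
\item $\cX$ is maximal and $E(\cX)$ is functorially finite.
\item $\cX$ is maximal, and at each limit point there is a flag of fountains
\[
\emptyset=K_0\subset K_1\subset\dots\subset K_m,\qquad |K_i|=i,
\]
such that either $m=k-1$ or $K_m$ is a leapfrog.
\end{enumerate}
\end{thmC}

The closest earlier results are these.
\begin{enumerate}
\item For $k=2$, cluster tilting subcategories were classified by Holm and J\o rgensen \cite{HJ} for $Z=\ZZ$, and by Gratz, Holm and J\o rgensen \cite{GHJ} for discrete subsets of the circle with two-sided limit points; see also \cite{SvR}. Their ``fountain or leapfrog'' condition is condition (3) for $k=2$.
\item For finite $Z$ and $R=\mathbb C[[t]]$ our Frobenius category is that of \cite{JKS}. Its cluster theory is due to \cite{JKS,BKM} and rests on work of Geiss, Leclerc and Schr\"oer.
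\item For $Z=\ZZ$ and all $k$, August, Cheung, Faber, Gratz and Schroll \cite{ACFGS1} construct a stably $2$-Calabi-Yau category of graded modules over $\mathbb C[x,y]/(x^k)$, in which rank one objects are $k$-subsets and extensions detect crossings. They treat cluster tilting subcategories for $k=2$ in \cite{ACFGS2}. Infinite noncrossing collections also appear, on the side of cluster algebras, in \cite{GK}.
\end{enumerate}
To our knowledge, neither a cluster structure nor a classification as in Theorem C was known for any infinite $Z$ with $k\ge3$. We do not decide whether, for $k\ge3$, every maximal noncrossing collection is \emph{weakly} cluster tilting.

Apart from standard facts on Frobenius and Krull-Schmidt categories, the proofs use two published theorems. One is due to Oh, Postnikov and Speyer, the other to Lenzing, and both are stated where they are needed.

\section{General theory}

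We fix $k\ge2$ and put $S=R[u]/(u^k-t)$. This is a discrete valuation ring with uniformizer $u$ and residue field $\kk$. The fields of fractions of $R$ and $S$ are $Q_0$ and $Q$.

\subsection{Cyclic posets and lattices}

As in \cite{IT}, a cyclic poset $X$ is given by a covering poset $\tilde X$ with an automorphism $\s$. One requires that $x<\s x$, and that for all $x,y\in\tilde X$ there is an $n$ with $x\le\s^ny$. The set $X$ is the set of $\s$-orbits.

\begin{defn}
A \emph{lattice system} $M$ is a finite dimensional $Q_0$-space $V_M$ with full $R$-lattices $M(x)$, $x\in\tilde X$, such that $M(x)\supseteq M(y)$ for $x\le y$ and $M(\s x)=tM(x)$. A morphism $M\to N$ is a linear map taking each $M(x)$ into $N(x)$.
\end{defn}

For $y\in\tilde X$, let $P_y(x)\subset Q_0$ be spanned by the $t^n$ with $x\le\s^ny$. Then $\Hom(P_y,M)=M(y)$. So the finite direct sums of the $P_y$ form the category $\cP(X)$ of \cite{IT}. It is closed under direct summands, because $\End(P_y)=R$ is local. A morphism to an object of $\cP(X)$ which is onto at every $x$ is a split epimorphism.

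\subsection{Frobenius category}

\begin{defn}\label{def:MF}
An automorphism $\phi$ of $\tilde X$ commuting with $\s$ is \emph{$k$-admissible} if $x\le\phi x$ and $\phi^kx\le\s x$ for all $x$. Put $(\phi P)(x)=P(\phi^{-1}x)$, so that $\phi P_y=P_{\phi y}$, and let $\eta_P:P\to\phi P$ be the inclusion. The category $\cMF^k_\phi(X)$ consists of the pairs $(P,d)$ described in the introduction, with morphisms commuting with $d$.
\end{defn}

Let $u$ act by $d$. Then an object is a lattice system $M\in\cP(X)$ formed by $S$-lattices in a $Q$-space and satisfying
\begin{equation}\label{eq:u}
uM(x)\subseteq M(\phi x).
\end{equation}
Its \emph{rank} is $\dim_QV_M$. A short sequence is \emph{exact} if it is exact at each $x$, or equivalently split exact in $\cP(X)$. Pushouts and pullbacks of such sequences are formed pointwise, stay in $\cP(X)$ and inherit \eqref{eq:u}. So we have an exact category.

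As in \cite{IT}, and as for $k$-fold factorizations over a commutative ring \cite{Tri}, the Frobenius property comes from an adjunction. For $P\in\cP(X)$ define
\[
GP(x)=\bigoplus_{i=0}^{k-1}u^i\otimes P(\phi^{-i}x)\ \subset\ Q\otimes_{Q_0}V_P .
\]
This satisfies \eqref{eq:u}, since $tP(\phi^{1-k}x)=P(\s\phi^{1-k}x)\subseteq P(\phi x)$.

\begin{lem}
The forgetful functor $\cMF^k_\phi(X)\to\cP(X)$ has left adjoint $G$ and right adjoint $G\phi^{1-k}$.
\end{lem}

\begin{proof}
A map $f:P\to M$ extends uniquely to the $Q$-linear map $u^i\otimes p\mapsto u^if(p)$. This is a morphism $GP\to M$ by \eqref{eq:u}. A map $f:M\to P$ is the coefficient of $u^{k-1}$ in a unique $Q$-linear map, namely $m\mapsto\sum_{i=0}^{k-1} u^i\otimes f(u^{k-1-i}m)$. This is a morphism $M\to G\phi^{1-k}P$, again by \eqref{eq:u}.
\end{proof}

\begin{proof}[Proof of Theorem A]
The forgetful functor sends exact sequences to split ones. So every $GP$ is projective and injective. The counit $GM\to M$ and the unit $M\to G\phi^{1-k}M$ split in $\cP(X)$, so they are a deflation and an inflation. Hence there are enough projectives and injectives, and both classes consist of the summands of the objects $GP$.
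\end{proof}

The stable category is therefore triangulated \cite{Hap}. We write $\Sigma$ for its shift.

\subsection{Discrete cyclically ordered sets}

From now on $Z$ is discrete: $\tilde Z$ is totally ordered and each $z$ has a successor $z^+$ and a predecessor $z^-$. We assume $|Z|>k$, so that $\phi z=z^+$ is $k$-admissible, and we put $\cF(Z)=\cMF^k_\phi(Z)$. The \emph{support} of $M$ is the finite set of $z\in Z$ with $M(z)\ne M(z^+)$.

Let $F\subset Z$ be finite. A lattice system is a sum of objects $P_f$, $f\in\tilde F$, if and only if it is constant on $(f,f']$ whenever $f<f'$ are consecutive in $\tilde F$. To see the nontrivial direction, lift a basis of $M(f)/tM(f)$ adapted to the flag given by the $M(z)$, $f\le z\le\s f$.

Condition \eqref{eq:u} is empty outside the support. So the objects of $\cF(Z)$ supported on $F$ form the category $\cF(F)$, defined by the successor map of $F$. It is closed in $\cF(Z)$ under extensions and pointwise kernels. In particular $\cF(Z)$ has kernels, pointwise surjections are deflations, and $\Ext^1$ can be computed in any sufficiently large finite $F$. We always take $|F|>k$.

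\begin{lem}\label{lem:KS}
$\cF(Z)$ is Krull-Schmidt.
\end{lem}

\begin{proof}
Idempotents split, and ranks are finite. The ring $\Lambda=\End(M)$ is a full $S$-order in $\End_Q(V_M)$. If it is not local, its completion $\hat\Lambda$ has a nontrivial idempotent. Write this as $geg^{-1}$, with $e\in\End_Q(V_M)$ and $g$ an automorphism of the completion of $V_M$. As $\hat\Lambda$ is open, approximating $g$ by an automorphism of $V_M$ gives a nontrivial idempotent in $\hat\Lambda\cap\End_Q(V_M)=\Lambda$.
\end{proof}

\subsection{$2$-Calabi-Yau property}

\begin{thm}\label{thm:CY}
The groups $\Ext^1(M,N)$ in $\cF(Z)$ are finite dimensional $\kk$-spaces, and there is a natural perfect pairing
\[
\langle\cdot,\cdot\rangle:\Ext^1(M,N)\times\Ext^1(N,M)\to\kk .
\]
Thus $\cC^k(Z)$ is Hom-finite and $2$-Calabi-Yau.
\end{thm}

Let $M,N$ be supported on a finite set $F$, and take $z^\pm$ in $F$. Put
\[
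H=\Hom_Q(V_M,V_N),\qquad A(z)=\Hom_S(M(z),N(z))\subset H .
\]
The lattice $A(z)$ depends only on the image of $z$ in $F$. An \emph{extension cocycle} is a family $(e_z)_{z\in F}$ in $H$ such that $\Delta e_z:=e_z-e_{z^-}$ lies in $A(z)$ for all $z$. It is \emph{trivial} if there is $c\in H$ with $e_z-c\in A(z)\cap A(z^+)$ for all $z$.

\begin{lem}\label{lem:cocycle}
$\Ext^1(M,N)$ is the module of extension cocycles modulo trivial ones, naturally in $M$ and $N$.
\end{lem}

\begin{proof}
Given $0\to N\to Y\to M\to0$, choose a splitting $V_Y=V_N\oplus V_M$. For each $z$ there is a basis $m_i$ of $M(z)$ such that $M(z^+)$ has a basis $u^{n_i}m_i$ with $n_i\in\{0,1\}$. Lift $m_i$ to $Y(z^+)$ if $n_i=0$, and to $Y(z)$ otherwise. Since $uY(z)\subseteq Y(z^+)$, we get a section $m\mapsto(e_zm,m)$ taking $M(z)$ into $Y(z)$ and $M(z^+)$ into $Y(z^+)$. Then $(e_z)$ is an extension cocycle, and other choices change it by a trivial one.

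Conversely, an extension cocycle defines lattices
\[
Y(z)=\{(n+e_zm,m): n\in N(z),\ m\in M(z)\}.
\]
They are unchanged if $e_z$ is replaced by $e_{z^-}$, so $uY(z)\subseteq Y(z^+)\subseteq Y(z)$. The two constructions are mutually inverse, and they are compatible with pullback and pushout.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CY}]
We have $tA(w)\subseteq A(z)$ for all $w,z$. Hence $t(e_z-e_{z_0})$ lies in every $A(w)$, and $t$ kills the finitely generated $S$-module $\Ext^1(M,N)$.

Define $H'$ and $A'(z)$ by exchanging $M$ and $N$. The trace pairing makes $A'(z)$ the dual lattice of $A(z)$. For extension cocycles $e$ in $H$ and $e'$ in $H'$ put
\[
(e,e')=\sum_{z\in F}\tr(e_z\,\Delta e'_z)\ \in Q/S .
\]
This vanishes when $e$ is trivial. It is skew-symmetric, because
\[
\tr(e_z\Delta e'_z)+\tr(e'_z\Delta e_z)=\Delta\tr(e_ze'_z)+\tr(\Delta e_z\Delta e'_z).
\]
So it is defined on extension classes. It is natural by the symmetry of the trace. It does not depend on $F$: if a point $w$ is inserted before $z$, we may take $e_w=e_{z^-}$ and $e'_w=e'_{z^-}$.

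Suppose that $(e,e')=0$ for all $e'$. The families $(\Delta e'_z)$ form the direct summand of $\bigoplus A'(z)$ on which the sum of the components is zero. The linear form given by $e$ is $S$-valued on this summand. So it agrees there with the form given by some $(a_z)\in\bigoplus A(z)$. It follows that $e_z-a_z$ is a constant $c$. Then $a_{z^+}-a_z\in A(z^+)$, so $a_z\in A(z)\cap A(z^+)$ and $e$ is trivial.

Thus the pairing is nondegenerate on both sides, with values in $t^{-1}S/S$. Every nonzero $S$-submodule of $t^{-1}S/S$ contains $u^{-1}$. So the coefficient of $u^{-1}$ is a perfect $\kk$-valued pairing.
\end{proof}

We write $M\perp N$ for the symmetric relation $\Ext^1(M,N)=0$.

\begin{cor}\label{cor:split}
Suppose $M\perp N$. Let $x\ne y$ in $F$ and $v\in A(x)\cap A(y)$. Then $v=v'+v''$, where $v'\in A(z)$ for all $z$ in the arc $[x,y]$ and $v''\in A(z)$ for all $z$ in the arc $[y,x]$.
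\end{cor}

\begin{proof}
The extension cocycle equal to $v$ on $[x,y)$ and to $0$ on $[y,x)$ is trivial. Take $v'=v-c$ and $v''=c$.
\end{proof}

\section{Cluster categories}

Subcategories are full and closed under direct sums and summands. A subcategory $\cT$ of $\cF(Z)$ is \emph{rigid} if $\cT\subseteq\cT^\perp$ and \emph{weakly cluster tilting} if $\cT=\cT^\perp$. It is \emph{cluster tilting} if it is also functorially finite, which is automatic for $\cT=\add T$. Weakly cluster tilting subcategories contain the projectives, and we identify them with their images in $\cC^k(Z)$. If $\cT$ is cluster tilting, approximations give exact sequences
\[
0\to T_1\to T_0\to M\to0,\qquad 0\to M\to T^0\to T^1\to0
\]
with $T_i,T^i\in\cT$, for every $M$. We call the first a \emph{resolution} of $M$.

\subsection{Objects of rank one}

A \emph{lift} of a $k$-subset $I\subset Z$ is an increasing enumeration $\bx=(x_i)_{i\in\ZZ}$ of its inverse image in $\tilde Z$. Thus $x_{i+k}=\s x_i$. Let $E(\bx)(z)\subset Q$ be the $S$-span of the $u^i$ with $z\le x_i$. Then $E(\bx)$ is an object of rank one with support $I$, and every object of rank one has this form. The lifts of $I$ give isomorphic objects, denoted by $E(I)$. The indecomposable projectives $GP_z$ are the $E(I)$ for which $I$ is an \emph{interval}, that is, a set of $k$ consecutive points. We have
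\begin{equation}\label{eq:hom}
\begin{aligned}
\Hom(E(\bx),M)&=\{v\in V_M: u^iv\in M(x_i)\text{ for all }i\},\\
\Hom(M,E(\bx))&=\{\lambda\in V_M^*:\lambda M(x_i^+)\subseteq u^{i+1}S\text{ for all }i\}.
\end{aligned}
\end{equation}

Order lifts termwise. Then $E(\bx)\subseteq E(\by)$ if and only if $\bx\le\by$. Up to isomorphism, every nonzero morphism between objects of rank one is such an inclusion. We call $I$ and $J$ \emph{adjacent} if $|I\sm J|=1$.

\begin{lem}\label{lem:between}
If an inclusion $E(\bx)\subseteq E(\by)$ factors through $\bigoplus E(I_j)$, then $\bx\le\bw\le\by$ for a lift $\bw$ of some $I_j$.
\end{lem}

\begin{proof}
Write $1=\sum g_jf_j$ in $Q$. Some $g_jf_j$ has valuation at most $0$. Let $E(\bw)$ be the image of this $g_j$.
\end{proof}

The next lemma is the analogue of results in \cite{JKS,ACFGS1}.

\begin{lem}\label{lem:cross}
$E(I)\perp E(J)$ if and only if $I$ and $J$ do not cross.
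\end{lem}

\begin{proof}
Here $A(z)=u^{f(z)}S$, where $f$ rises by one after each point of $J\sm I$ and falls by one after each point of $I\sm J$.

Suppose that $I,J$ do not cross. Then there are $x\ne y$ such that the lattices $A(z)$ increase weakly along $[x,y]$ and decrease weakly along $[y,x]$. Let $e$ be an extension cocycle. Summing the $\Delta e_w$ gives $e_z-e_x\in A(z)\subseteq A(z^+)$ for $z\in[x,y)$, and $e_x-e_z\in A(z^+)\subseteq A(z)$ for $z\in[y,x)$. So $e$ is trivial.

If $I,J$ cross, then $f$ has two separate local minima. So there are $x,y$ with $f(x)\le f(y)$ such that $f$ exceeds $f(y)$ somewhere on each of the two arcs between them. The element $v=u^{f(y)}$ then violates the conclusion of Corollary \ref{cor:split}.
\end{proof}

\subsection{The finite case}

In this subsection $F$ is finite. Given a noncrossing collection $\cY$ in $F$, we say that $\by$ \emph{covers} $\bx$ if both are lifts of members of $\cY$, $\bx<\by$, and no other such lift lies between them. Any inequality between such lifts refines to a finite chain of coverings.

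\begin{thm}\label{thm:finite}
Let $\cY$ be a maximal noncrossing collection of $k$-subsets of $F$.
\begin{enumerate}
\item[(a)] $E(\cY)$ is cluster tilting in $\cF(F)$.
\item[(b)] If $\by$ covers $\bx$, then they are lifts of adjacent sets.
\end{enumerate}
\end{thm}

For $R=\mathbb C[[t]]$ this is contained in \cite{JKS,BKM}. We give a proof valid for every $R$. It uses the following theorem, in which $Kab$ means $K\cup\{a,b\}$.

\begin{thm}[Oh, Postnikov and Speyer {\cite[Theorem 1.4]{OPS}}]\label{thm:OPS}
Any two maximal noncrossing collections of $k$-subsets of $F$ are connected by a sequence of moves between such collections, of the following form. If $a,b,c,d\notin K$ are in cyclic order and the collection contains $Kab$, $Kbc$, $Kcd$, $Kda$ and $Kac$, replace $Kac$ by $Kbd$.
\end{thm}

Number the points of $F$ as $z_1,\dots,z_n$ and put $F_m=\{z_1,\dots,z_m\}$. Let $\cR$ consist of the $k$-subsets which are intervals of some $F_m$ with $m\ge k$. An interval of $F_m$ crosses no subset of $F_m$, so $\cR$ is noncrossing.

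\begin{lem}\label{lem:R}
$\cR$ is maximal and satisfies \textup{(a)} and \textup{(b)}.
\end{lem}

\begin{proof}
(a) Let $N\perp E(\cR)$ be indecomposable, and let $m\ge k$ be minimal such that $N$ is supported on $F_m$. If $m=k$, then $N(z^+)=uN(z)$ for all $z\in \tilde F_k$, and so $N\cong E(F_k)$.

Otherwise identify $F_m$ with $\ZZ/m$ so that $z_m=0$. For $0\le a\le k$ put
\[
J_a=[a-k,a]\sm\{0\},\qquad N_a=u^{k-a}N(a-k)\subseteq N(0).
\]
Each $J_a$ is an interval of $F_{m-1}$. We have $N_0=N(m-k)\subseteq N(1)$ and $N_k=N(0)\ne N(1)$. Take the least $a$ with $N_a\not\subseteq N(1)$, and choose $v\in N_a\sm N(1)$.

For a suitable lift of $J_{a-1}$, the lattices attached to the pair $(E(J_{a-1}),N)$ are
\[
A(0)=N(0),\quad A(1)=N(1),\quad A(a)=u^{1-a}N(a),\quad A(a-1-k+m)=N_{a-1}.
\]
If $v\in A(a)$, then Corollary \ref{cor:split} at the points $0$ and $a$ gives $v\in N(1)+N_{a-1}=N(1)$, which is false. Hence $u^av\in N(a)\sm uN(a)$. So there is $\lambda\in V_N^*$ with $\lambda(v)=1$ and $\lambda N(a)=u^aS$.

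Let $\bx$ be the lift of the interval $[a-k,a-1]$ with $x_i=i$ for $a-k\le i<a$. By \eqref{eq:u} and \eqref{eq:hom}, $v$ and $\lambda$ are morphisms $E(\bx)\to N\to E(\bx)$. Their composite is $1$, so $N\cong E(\bx)$. This proves (a), and with it the maximality of $\cR$.

(b) Let $m>k$ be minimal such that $F_m$ contains both sets. If $m=k+1$, then all $k$-subsets of $F_m$ lie in $\cR$. Their lifts form a chain in which consecutive terms are adjacent.

If $m>k+1$, one of the two sets contains $z_m=0$ and is therefore an interval of $F_m$. Reversing the orientation if necessary, we may assume that it is the lower one, with $\bx$ as above.

Suppose $y_0>0$. Then $y_i\ge i+1$ for $0\le i<a$. So a lift of $J_a$ lies between $\bx$ and $\by$, and it must equal $\by$. Suppose $y_0=0$. Then $y_{a-k}=a-k$, and $\by$ is a lift of another interval of $F_m$, so $y_{a-k-1}=a-k-1$. Thus a lift of $[a-k-1,a-2]$ lies between $\bx$ and $\by$, and it must equal $\by$. In both cases the sets are adjacent.
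\end{proof}

The next lemma is a standard Bongartz type argument; compare \cite{ZZ}.

\begin{lem}\label{lem:bongartz}
Let $\add W$ be cluster tilting in $\cF(F)$.
\begin{enumerate}
\item[(a)] Let $\cU=\add U$ be rigid and contain the projectives. If each indecomposable summand $W'$ of $W$ has an exact sequence $0\to W'\to U^0\to U^1\to0$ with $U^i\in\cU$, then $\cU$ is cluster tilting.
\item[(b)] Every rigid object of $\cF(F)$ is a summand of a cluster tilting object.
\end{enumerate}
\end{lem}

\begin{proof}
(a) In the stable category, every object $N$ lies in
\[
\add W*\Sigma\add W\subseteq\Sigma^{-1}\cU*\cU*\cU*\Sigma\cU=\Sigma^{-1}\cU*\cU*\Sigma\cU .
\]
If $N\perp\cU$, there are no nonzero maps $\Sigma^{-1}\cU\to N$ or $N\to\Sigma\cU$. So $N$ is a summand of an object of $\cU$.

(b) Add the projectives to the given object and call the result $U_0$. Left $\add U_0$-approximations of the summands of $W$ give an exact sequence $0\to W\to U^0\to C\to0$ with $C\perp U_0$. Any map $W\to C$ lifts to $U^0$ because $W$ is rigid, and it therefore extends over $U^0$. Hence $C$ is rigid, and (a) applies to $U_0\oplus C$.
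\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
By Lemma \ref{lem:R} and Theorem \ref{thm:OPS}, it suffices to show that a move $\cY\mapsto\cY^*$ preserves (a) and (b). Intersections and sums of lattices give exact sequences
\begin{gather*}
0\to E(Kac)\to E(Kbc)\oplus E(Kda)\to E(Kbd)\to0,\\
0\to E(Kbd)\to E(Kab)\oplus E(Kcd)\to E(Kac)\to0 .
\end{gather*}
The first shows, by Lemma \ref{lem:bongartz}(a), that $E(\cY^*)$ is cluster tilting.

By Lemma \ref{lem:cross}, all four maps are approximations by $E(\cY\cap\cY^*)$. Also, between two distinct lifts of $Kac$, or of $Kbd$, there is a lift of $Kab$. So Lemma \ref{lem:between} gives two facts. In $\cY^*$, coverings at $Kbd$ involve only its four neighbors above. In $\cY$, a lift of $Kac$ can only cover lifts of $Kab,Kcd$ and can only be covered by lifts of $Kbc,Kda$.

Any remaining covering in $\cY^*$ is either a covering in $\cY$ or is refined there by a single lift of $Kac$. In the second case it joins one of $Kab,Kcd$ to one of $Kbc,Kda$, and these sets are adjacent.
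\end{proof}

\subsection{Clusters}

We return to arbitrary $Z$. A \emph{sink map} for an indecomposable $T\in\cT$ is a right minimal radical morphism $B\to T$ in $\cT$ through which every radical morphism from $\cT$ to $T$ factors. \emph{Source maps} are defined dually.

\begin{defn}
A \emph{cluster} is a weakly cluster tilting subcategory of $\cF(Z)$ in which every nonprojective indecomposable object has a sink map. Its \emph{quiver} has these objects as vertices, and has $\dim_\kk(\rad/\rad^2)(Y,X)$ arrows $Y\to X$.
\end{defn}

\begin{thm}\label{thm:cluster}
Let $\cT$ be a cluster and $T\in\cT$ a nonprojective indecomposable. Let $\cD$ be generated by the other indecomposables of $\cT$.
\begin{enumerate}
\item[(a)] Up to isomorphism there is exactly one indecomposable $T^*\not\cong T$ such that $\cT^*=\add(\cD\cup\{T^*\})$ is weakly cluster tilting. Moreover, $\cT^*$ is a cluster.
\item[(b)] There are exact sequences
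\begin{equation}\label{eq:exchange}
0\to T^*\to B\to T\to0,\qquad 0\to T\to B'\to T^*\to0
\end{equation}
in which all four maps are minimal $\cD$-approximations.
\item[(c)] $\End(T)/\rad=\kk$, and the quiver of $\cT$ has no loops or $2$-cycles.
\item[(d)] The quiver of $\cT^*$ is the Fomin-Zelevinsky mutation at $T$ of the quiver of $\cT$.
\item[(e)] Cluster tilting subcategories are clusters. If $\cT$ is cluster tilting, then so is $\cT^*$.
\end{enumerate}
\end{thm}

Conditions (a)--(d) say that the clusters form a cluster structure. For cluster tilting subcategories, (a) and (b) go back to \cite{IY}, and (d) is deduced from (c) in \cite{BIRS} over an algebraically closed field. We assume neither functorial finiteness nor algebraic closedness, so we prove all parts. The first two lemmas reduce (c) to the finite case.

\begin{lem}\label{lem:local}
Suppose we have exact sequences \eqref{eq:exchange} in which $T$ is indecomposable and $\rad\End(T)$ kills $\Ext^1(T,T^*)$. If $U\not\cong T$ is indecomposable and $U\perp B\oplus B'$, then $U\perp T^*$.
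\end{lem}

\begin{proof}
Let $\e,\e'$ be the classes of the two sequences. Each element of $\Ext^1(U,T^*)$ has the form $\e f$ with $f:U\to T$. Each element of $\Ext^1(T^*,U)$ has the form $g\e'$ with $g:T\to U$. Since $fg$ is radical, $\langle\e f,g\e'\rangle=\langle\e fg,\e'\rangle=0$. Now use Theorem \ref{thm:CY}.
\end{proof}

\begin{lem}\label{lem:sink}
Let $\cT$ be a cluster and $B\to T$ the sink map of a nonprojective indecomposable. Then there are exact sequences \eqref{eq:exchange} in which $T^*\notin\cT$ is indecomposable and $T\to B'$ is a source map in $\cT$. These two maps remain sink and source maps in every rigid subcategory containing $T\oplus B\oplus B'$.
\end{lem}

\begin{proof}
The deflation $GT\to T$ factors through $B$, so $B\to T$ is a deflation. Let $T^*$ be its kernel. On $\cT$, the functor $\Ext^1(-,T^*)$ is the simple functor $\Hom(-,T)/\rad$. A summand of $T^*$ lying in $\cT$ would split off from $B$, contradicting minimality. Since $\cT=\cT^\perp$, it follows that $T^*$ is indecomposable and not in $\cT$.

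By duality, $\Ext^1(T^*,-)$ is simple on $\cT$. It is generated by any nonzero class in $\Ext^1(T^*,T)$, and we take this class as the second sequence. Its long exact sequence shows that $B'\in\cT^\perp=\cT$ and that all radical maps from $T$ to $\cT$ factor through $B'$. The map $T\to B'$ is left minimal because $T^*$ has no summand in $\cT$. The last assertion follows from Lemma \ref{lem:local}.
\end{proof}

In the next proof the divisibility argument uses indices as in \cite{DK}. Factoring out one projective is taken from \cite{JKS}, and the use of traces follows \cite{GLS}. We need Lenzing's theorem \cite{Len}: \emph{in an Artin algebra of finite global dimension, every nilpotent element is a sum of commutators.}

\begin{prop}\label{prop:noloops}
Let $F$ be finite and $U$ a basic cluster tilting object of $\cF(F)$. Then $\End(T)/\rad=\kk$ for every indecomposable summand $T$ of $U$, and the quiver of $\add U$ has no loops or $2$-cycles.
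\end{prop}

\begin{proof}
Put $\Gamma=\End(U)$ and $\delta=\dim_\kk\End(T)/\rad$. Let $W=\bigoplus_{I\in\cR}E(I)$, and take a minimal resolution $0\to W_1\to W_0\to T\to0$ by $\add W$. The multiplicity of $E(I)$ in $W_i$ is the dimension of $\Ext^i_{\End W}(\Hom(W,T),\kk_I)$, where $\kk_I$ is the one-dimensional simple module at $I$. This space is an $\End(T)$-module, so its dimension is divisible by $\delta$. The sequence
\[
0\to\Hom(T,U)\to\Hom(W_0,U)\to\Hom(W_1,U)\to0
\]
is exact, and each $\Hom(E(I),U)$ has finite projective dimension over $\Gamma$. So the class of the indecomposable projective $\Hom(T,U)$ in the Grothendieck group of projectives is divisible by $\delta$. Hence $\delta=1$.

Since $\cF(F)$ has kernels and resolutions by $\add U$, the global dimension of $\Gamma$ is at most $3$. Let $e\in\Gamma$ be the idempotent of an indecomposable projective summand of $U$. This summand has rank one. So $\Gamma e\otimes_Se\Gamma\to\Gamma e\Gamma$ is a restriction of the isomorphism $V_U\otimes V_U^*\to\End_Q(V_U)$, and is bijective. Thus $\Gamma e\Gamma$ is projective on both sides and has finite colength.

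Put $\Lambda=\Gamma/\Gamma e\Gamma$. For a $\Lambda$-module $M$ we have $M\otimes_\Gamma\Gamma e\Gamma=0$, so $\Tor^\Gamma_i(M,\Lambda)=0$ for $i>0$. Therefore $\Lambda$ is an Artin algebra of global dimension at most $3$. By Lenzing's theorem, in any quotient $\bar\Lambda$ of $\Lambda$ every radical element is a sum of commutators.

Let $X$ be a nonprojective indecomposable summand, and let $\bar\Lambda$ be the quotient by the idempotents of all other summands. This ring is local with residue field $\kk$, so its commutators lie in $\rad^2\bar\Lambda$. Hence $\rad\bar\Lambda=0$, and there is no loop at $X$.

Suppose there are arrows $\alpha:X\to Y$ and $\beta:Y\to X$. Now let $\bar\Lambda$ be the quotient by the idempotents of all summands except $X,Y$, and by the cube of the radical. As there are no loops, $u\in\rad^2\bar\Lambda$. So $t=0$ in $\bar\Lambda$, and $\bar\Lambda$ is a $\kk$-algebra. We claim that its paths of length two are linearly independent.

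The subcategory $\add U$ is a cluster, since it has finitely many indecomposables and its Hom modules are finitely generated over $S$. Let $s:B\to X$ be the sink map, with components $\beta_i:Y\to X$, and let $X\to B'$ be the source map. Suppose $\sum\beta_i\alpha_i$ vanishes in $\bar\Lambda$. Then it equals $sr$ for some $r:X\to B$ whose $Y$-components lie in $\rad^2$. The difference $(\alpha_i)-r$ is killed by $s$. By \eqref{eq:exchange} and the rigidity of $X$, it factors as $X\to B'\to B$. The first map is radical because there is no loop, and the second because it factors through $X^*$. So all $\alpha_i$ lie in $\rad^2$. The same holds with $X,Y$ exchanged, which proves the claim.

Thus $\bar\Lambda$ is a path algebra truncated at length three. The linear form which is $1$ on $\alpha\beta$ and $\beta\alpha$, and $0$ on all other paths, vanishes on commutators. It does not vanish on the radical, a contradiction.
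\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cluster}]
(c) Let $X,Y$ be vertices of the quiver. Their sum with the middle terms of their sequences \eqref{eq:exchange} is rigid and supported on a finite set $F$. By Lemma \ref{lem:bongartz}(b), it lies in $\add U$ for a cluster tilting object $U$ of $\cF(F)$. The objects $X,Y$ are nonprojective there, and by Lemma \ref{lem:sink} they have the same sink maps in $\add U$ as in $\cT$. Apply Proposition \ref{prop:noloops}.

(a), (b) By (c) we have $B,B'\in\cD$ and $\Ext^1(T,T^*)=\kk$. Also $T^*\perp\cD$, so $T^*$ is rigid by Lemma \ref{lem:local}. Apply that lemma again with $T$ and $T^*$ exchanged. It shows that any indecomposable $U\not\cong T^*$ in $\cD^\perp$ satisfies $U\perp T$, and so lies in $\cT$. Hence
\[
\cD^\perp=\add(\cD\cup\{T,T^*\}),
\]
and $\cT,\cT^*$ are the only weakly cluster tilting subcategories containing $\cD$. The four maps are $\cD$-approximations because $T\oplus T^*\perp\cD$. They are minimal because $T,T^*\notin\cD$.

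Let $\Phi$ be $\Hom(-,M)$ or $\rad(-,M)$. If $\Phi$ is finitely generated on $\cT$, then it is finitely generated on $\cD$: replace $T$ by $B$. If it is finitely generated on $\cD$, then it is finitely generated on $\cT^*$: add generators of the $S$-module $\Phi(T^*)$. It follows that $\cT^*$ has the required sink maps.

(e) The preceding paragraph and its dual show that mutation preserves functorial finiteness. Now let $\cT$ be cluster tilting and $T\in\cT$ a nonprojective indecomposable. Choose a nonzero linear form on the stable endomorphism ring of $T$ which kills the radical. By Theorem \ref{thm:CY} it corresponds to a nonsplit sequence $0\to\Sigma T\to Y\to T\to0$ whose pullback along every radical map splits. Compose $Y\to T$ with a right $\cT$-approximation of $Y$ and make the result minimal. This is a sink map.

(d) We compare Euler classes, in the spirit of \cite{Pal}. Let $X\in\cD$ be a vertex. Let $B_X,B'_X$ be the middle terms of its sequences in $\cT$, and let $C_X,C'_X$ be those in $\cT^*$. Suppose that there are $m\ge0$ arrows $T\to X$ and none $X\to T$. The other case is dual.

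We claim that
\[
0\to\Hom(-,X)\to\Hom(-,B'_X)\to\Hom(-,B_X)\to\rad(-,X)\to0
\]
is exact on $\cT^*$. This is clear on $\cD$. At $T^*$ we have $T^*\perp X$, so only surjectivity needs proof. Any map $T^*\to X$ extends to $B$. The extension is radical because $X$ is not a summand of $B$, so it factors through $B_X$.

On $\cT^*$ the functor $\Hom(-,T)$ is resolved by $T^*\to B$. So we have two ways to compute the Euler class of the simple functor at $X$ in the split Grothendieck group of $\cT^*$. They give
\[
[C_X]-[C'_X]=[B_X]-[B'_X]+m\bigl([B]-[T^*]-[T]\bigr).
\]
The coefficient of $[Y]$ in $[B_X]-[B'_X]$ is the number of arrows $Y\to X$ minus the number of arrows $X\to Y$, and likewise in $\cT^*$. Together with (c), this equation is the mutation rule.
\end{proof}

\subsection{Fountains and leapfrogs}

In this subsection we prove Theorem C. The limit points of $Z$ are its \emph{cuts}. These are the $\s$-orbits of Dedekind cuts of $\tilde Z$ with no greatest element below and no least element above. Adding them to $Z$ gives a cyclically ordered set $\bar Z$ which is compact in the order topology. Points of $Z$ are isolated, and each cut is a limit of points of $Z$ from both sides. The arcs $[x,y]$ with $x,y\in Z$ form a basis of open and closed sets.

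A \emph{configuration} is a multiset of $k$ points of $\bar Z$ in which only cuts may be repeated. We write $Ka^j$ for $K$ together with $j$ copies of $a$. Configurations form a closed subspace of the $k$th symmetric power of $\bar Z$, so they form a compact space. The $k$-subsets of $Z$ are isolated and dense in it.

A $k$-subset near a configuration $L$ is obtained by replacing each copy of a cut by a nearby point of $Z$. It is \emph{above} $L$ if these points all come after their cuts, and \emph{below} $L$ if they all come before. We compare sets near $L$ through their lifts near a fixed lift of $L$.

Crossing between a configuration and a $k$-subset $I$ is defined as before. For fixed $I$ it is an open and closed condition. Fix a noncrossing collection $\cX$, and let $\cN$ be the compact set of configurations which cross no member of $\cX$. Then $\cN$ contains the closure $\overline\cX$.

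\begin{defn}
A configuration $L$ is a \emph{two-sided limit} if every neighborhood of $L$ contains a member of $\cX$ above $L$ and a member of $\cX$ below $L$.
\end{defn}

For a $k$-subset of $Z$ this just means that it belongs to $\cX$. A set $K\subset Z$ with $|K|<k$ is a fountain at $a$ exactly when $Ka^{k-|K|}$ is a two-sided limit. For $k=2$, part (a) of the next lemma corresponds to the precovering criterion of \cite{GHJ}.

\begin{lem}\label{lem:limits}
\textup{(a)} $E(\cX)$ is functorially finite if and only if every $L\in\overline\cX$ is a two-sided limit.

\textup{(b)} If $E(\cX)$ is cluster tilting, then every $L\in\cN$ is a two-sided limit.
\end{lem}

\begin{proof}
Suppose $E(\cX)$ is functorially finite. Let $L\in\overline\cX$ in case (a) and $L\in\cN$ in case (b). Choose $J$ near $L$ and above it, and a right $E(\cX)$-approximation $T_0\to E(J)$.

There are $k$-subsets $I$ arbitrarily near $L$ for which every map $E(I)\to E(J)$ factors through $T_0$. In case (a), take $I\in\cX$. In case (b), the kernel of the approximation lies in $E(\cX)$, and we take $I$ so near $L$ that it crosses none of its summands. By Lemma \ref{lem:between}, $I\le I'\le J$ for a summand $E(I')$ of $T_0$. One such $I'$ serves for sets $I$ arbitrarily near $L$. So $I'\in\cX$ is above $L$ and at least as near to it as $J$. Left approximations give members below $L$ in the same way.

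Conversely, suppose every $L\in\overline\cX$ is a two-sided limit, and let $M$ be any object. The lattices $M(z)$ are constant near each cut. So by \eqref{eq:hom} the lattice $\Hom(E(I),M)$ is constant for $I$ in a neighborhood of $L$. Choose $I_L\in\cX$ in this neighborhood and above $L$. Every $I$ near enough to $L$ satisfies $I\le I_L$, and then all maps $E(I)\to M$ factor through $E(I_L)$. By compactness, finitely many $I_L$ serve for all $I\in\cX$. Generators of the $S$-modules $\Hom(E(I_L),M)$ then give a right approximation. Left approximations are constructed dually.
\end{proof}

\begin{lem}\label{lem:chain}
\textup{(a)} A two-sided limit does not contain two distinct cuts.

\textup{(b)} Let $K'a^j\in\cN$, where $a$ is a cut not in $K'$ and $j\ge1$. If $K$ is a fountain at $a$, then $K\subseteq K'$ or $K'\subseteq K$. If $K$ is a leapfrog at $a$, then $K'\subseteq K$.
\end{lem}

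\begin{proof}
(a) Otherwise a nearby member above the limit would cross a nearby member below it.

(b) Suppose $y'\in K'\sm K$, and take $K\cup B\in\cX$ with $B$ very near $a$. If $B$ has points on both sides of $a$, then two of them alternate with $a,y'$. This is a crossing, which proves the statement on leapfrogs. Suppose $K$ is a fountain and there is also $y\in K\sm K'$. Choose $B$ on the side of $a$ for which $B$ and $y$ alternate with $a$ and $y'$. Again we get a crossing.
\end{proof}

The key step is that a point of a configuration can be moved off a cut. The counting in its proof reflects the relation between weak separation and the noncrossing tuples of \cite{SSW}.

\begin{lem}\label{lem:slide}
Suppose that every $L\in\overline\cX$ is a two-sided limit. Let $Ka^j\in\cN$, where $K\subset Z$, $a$ is a cut and $j\ge1$. Assume that $K$ contains every fountain at $a$ and is not a leapfrog at $a$. Then on each side of $a$ there are points $b\in\bar Z$, arbitrarily near $a$, with $Kba^{j-1}\in\cN$.
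\end{lem}

For $j=1$ the two assumptions on $K$ are automatic, by Lemma \ref{lem:chain}(b) and because $|K|=k-1$.

\begin{proof}
By symmetry we consider the side before $a$. Order $\bar Z\sm\{a\}$ linearly, starting just after $a$. A \emph{gap} of $I\in\cX$ is an open interval $(p,q)$, where $p<q$ are consecutive elements of $I\sm K$. Since $Ka^j$ does not cross $I$, no gap of $I$ contains a point of $K\sm I$. Consequently, if $b\notin K$ lies in no gap of any member of $\cX$, then $Kba^{j-1}\in\cN$.

\emph{Claim.} For each $x\in Z$ there is $x'>x$ in $Z$ such that every gap with $q>x'$ has $p>x$.

If not, compactness gives a net of triples $(I,p,q)$ with $p\le x$, in which $q$ tends to $a$, $p$ tends to some $p_0$, and $I$ tends to some $L\in\overline\cX$. By Lemma \ref{lem:chain}(a), $L=K'a^{j'}$ for a fountain $K'$, and so $K'\subseteq K$. Now $p_0\in L$, and $p_0\notin K$ because the points of $K$ are isolated. Thus $p$ tends to $a$ from the other side. Eventually $(p,q)$ contains $K$, which forces $K\subset I$. Then $K'=K$ is a leapfrog. This contradiction proves the claim.

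Choose $x_0\in Z$ beyond $K$ and as near to $a$ as we wish, and put $x_{i+1}=x_i'$. A gap which meets $[x_1,x_k]$ has $p>x_0$, so its endpoints are consecutive in $I$ itself. Also, it contains at most one of $x_1,\dots,x_k$.

Suppose that the gaps cover the compact interval $[x_1,x_k]$. A minimal subcover consists of $n\ge k$ gaps $(p_i,q_i)$ of sets $I_i\in\cX$, which can be numbered so that
\[
p_i<p_{i+1}<q_i<q_{i+1}.
\]
Let $\ell_i$ be the number of points of $I_i$ which are at most $p_i$. Then $1\le\ell_i\le k-1$.

We have $p_{i+1}\in I_{i+1}\sm I_i$ and $q_i\in I_i\sm I_{i+1}$. As the two sets do not cross, there are two possibilities.
\begin{enumerate}
\item Every point of $I_i$ before $p_{i+1}$ lies in $I_{i+1}$. Then $\ell_{i+1}\ge\ell_i+1$.
\item Every point of $I_{i+1}$ after $q_i$ lies in $I_i$. Then $k-\ell_i\ge k-\ell_{i+1}+1$.
\end{enumerate}
So the $\ell_i$ increase strictly, and $n\le k-1$. This is a contradiction. Hence some $b\in[x_1,x_k]$ lies in no gap.
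\end{proof}

\begin{lem}\label{lem:star}
Suppose that $\cX$ is maximal and $E(\cX)$ is functorially finite. Then each $I\in\cX$ lies in a finite subcollection $\cX_I\subseteq\cX$ with the following property. Let $\cY\supseteq\cX_I$ be a maximal noncrossing collection in a finite set $F$. Then every radical morphism in $E(\cY)$ starting at $E(I)$ factors through a radical morphism from $E(I)$ to an object of $E(\cX_I)$. The dual statement holds for morphisms ending at $E(I)$.
\end{lem}

\begin{proof}
Let $x\in I$ and $K=I\sm\{x\}$. The set $C=\{b\in\bar Z\sm I:Kb\in\cN\}$ is compact. If it is nonempty, let $y$ and $y'$ be its first and last points going around the circle from $x$. By Lemmas \ref{lem:limits}(a) and \ref{lem:slide}, neither is a cut. So $Ky,Ky'\in\cX$ by maximality.

The points $b\notin I$ outside $[y,y']$ form a compact set. (If $C$ is empty, take all $b\notin I$.) So finitely many members of $\cX$ suffice to cross all the corresponding $Kb$. Let $\cX_I$ consist of $I$, these members and the sets $Ky,Ky'$, for all $x\in I$.

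Suppose that in $\cY$ a lift of $J$ covers a lift of $I$. By Theorem \ref{thm:finite}(b), $J=Kb$ for some $x$ and $b$. Since $J$ crosses no member of $\cX_I$, we have $b\in[y,y']$. Moving $x$ forward to $y$ gives a lift of $Ky$ between the two given lifts, so $J=Ky$. Similarly, a lift of $I$ can only cover lifts of the sets $Ky'$. The lemma follows, since each proper inclusion is a composite of coverings.
\end{proof}

\begin{proof}[Proof of Theorem C]
The implication (1)$\Rightarrow$(2) follows from Lemma \ref{lem:cross}.

(2)$\Rightarrow$(1). Let $N\perp E(\cX)$ be indecomposable. Intervals cross nothing, so $E(\cX)$ contains the projectives, and the minimal right $E(\cX)$-approximation of $N$ is nonzero. Let $v:E(I)\to N$ be one of its components. By minimality, $v$ does not factor through a radical morphism from $E(I)$ to an object of $E(\cX)$.

Choose a finite set $F$ containing the support of $N$ and all members of $\cX_I$. Extend $\cX_I$ to a maximal noncrossing collection $\cY$ in $F$. Theorem \ref{thm:finite}(a) gives a minimal resolution
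\[
0\to Y_1\xrightarrow{f}Y_0\to N\to0
\]
by $E(\cY)$. By Lemma \ref{lem:star}, $v$ does not factor through a radical morphism in $E(\cY)$ either. Hence there is a split epimorphism $\pi:Y_0\to E(I)$.

The map $\pi f$ is radical. By Lemma \ref{lem:star} again, $\pi f=sg$ with $s:B\to E(I)$ radical and $B\in E(\cX)$. Since $N\perp B$, we can write $g=g'f$. Then $\pi-sg'$ is a split epimorphism which vanishes on $Y_1$. So $N\cong E(I)$, and $E(\cX)^\perp=E(\cX)$.

(3)$\Rightarrow$(2). Let $K'a^j\in\cN$, with $a$ a cut not in $K'$ and $j\ge1$. By Lemma \ref{lem:chain}(b), $K'$ is contained in $K_m$ and is comparable with every $K_i$. So it equals some $K_i$, and $K'a^j$ is a two-sided limit. A configuration in $\overline\cX$ without cuts lies in $\cX$. Now apply Lemma \ref{lem:limits}(a).

(1)$\Rightarrow$(3). Fix a cut $a$. By Lemmas \ref{lem:limits}(b) and \ref{lem:chain}, every configuration in $\cN$ containing $a$ is $K'a^j$ for a fountain $K'$, and the fountains at $a$ form a chain. This chain contains $\emptyset$, because $\cX$ contains the intervals. Let $K$ be its largest member. If $|K|\le k-2$ and $K$ were not a leapfrog, Lemma \ref{lem:slide} would give a larger fountain.

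It remains to find a fountain of each size $r\le|K|$. Fix an open and closed arc $O$ around $a$ disjoint from $K$. Let $O'\subseteq O$ be another such arc and let $\cX'\subseteq\cX$ be finite. Choose $I=K\cup B\in\cX$ with $B\subset O'$ before $a$, and choose $b\in B$. The interval $I_0$ of $Z$ starting at $b$ lies in $O'$. Extend $\cX'\cup\{I,I_0\}$ to a maximal noncrossing collection in a finite set.

There are lifts $\bx\le\by$ of $I_0,I$ such that $x_0=y_0$ lies over $b$. Refine this inequality to a chain of coverings. All sets in the chain contain $b$, and consecutive ones are adjacent by Theorem \ref{thm:finite}(b). The number of points outside $O$ goes from $0$ to $|K|$, so it takes the value $r$.

We have found a configuration which meets $O'$, has exactly $r$ points outside $O$, and crosses no member of $\cX'$. These are closed conditions. By compactness, some configuration in $\cN$ contains $a$ and has exactly $r$ points outside $O$. It is $K'a^j$ for a fountain $K'\subseteq K$, and then $|K'|=r$.
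\end{proof}

\subsection{Existence and examples}

The first example is the rectangular collection familiar from finite Grassmannians. It completes the proof of the main theorem.

\begin{eg}\label{eg:exist}
Fix $z\in Z$, and let $K_i$ consist of the $i$ consecutive points starting at $z$. Consider all $k$-subsets $K_i\cup B$, where $0\le i<k$ and $B$ consists of $k-i$ consecutive points. Take two of them, $I=K_i\cup B$ and $I'=K_{i'}\cup B'$, with $i\le i'$. Then $I\sm I'$ lies in the arc $B$, which contains no point of $I'\sm I$. So they do not cross. Every $K_i$ is a fountain at every cut. By Theorem C, any maximal noncrossing extension of this collection gives a cluster tilting subcategory.
\end{eg}

\begin{proof}[Proof of Theorem B]
The first assertion follows from Lemma \ref{lem:KS} and Theorem \ref{thm:CY}. Cluster tilting subcategories exist by Example \ref{eg:exist}. Both cluster structures are given by Theorem \ref{thm:cluster}, since the sequences \eqref{eq:exchange} become distinguished triangles in $\cC^k(Z)$.

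Finally, take any cluster structure consisting of weakly cluster tilting subcategories. The absence of loops says that the minimal right approximation in each exchange triangle is a sink map. So its members are clusters in our sense.
\end{proof}

When $k=2$, every indecomposable object has rank one \cite[\S2.1]{IT}. So the clusters of \cite[\S2.4]{IT}, which need not be functorially finite, belong to the larger cluster structure of Theorem B. We end with two phenomena which first occur for $k=3$. In both, $Z=\ZZ$ and $a$ is its only cut.

\begin{eg}
The sets $\{0,g,g+1\}$ for $g\ne-1,0$ and the sets $\{-n,0,n\}$ for $n\ge1$ are pairwise noncrossing. In any maximal extension, $\{0\}$ is both a fountain and a leapfrog at $a$. So the extension is cluster tilting, with a flag which stops at $m=1$.
\end{eg}

\begin{eg}
The sets
\[
\{0,1,g\}\quad(g\ne0,1),\qquad\{1,g,g+1\}\quad(g\ge2),\qquad\{g-1,g,0\}\quad(g\le-1)
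\]
are pairwise noncrossing. In any maximal extension, $\{0,1\}$ is a fountain of the largest possible size. However, both $\{0\}a^2$ and $\{1\}a^2$ lie in $\cN$. By Lemma \ref{lem:chain}(b) there is no fountain of size one, and $\emptyset$ is not a leapfrog. So no maximal extension is cluster tilting. Thus condition (3) of Theorem C needs the whole flag, and not only its top member.
\end{eg}

\begin{thebibliography}{99}

\bibitem{ACFGS1} J. August, M.-W. Cheung, E. Faber, S. Gratz and S. Schroll, \emph{Categories for Grassmannian cluster algebras of infinite rank}, Int. Math. Res. Not. (2024), no. 2, 1166--1210.

\bibitem{ACFGS2} J. August, M.-W. Cheung, E. Faber, S. Gratz and S. Schroll, \emph{Cluster structures for the $A_\infty$ singularity}, arXiv:2205.15344.

\bibitem{BKM} K. Baur, A. King and B. Marsh, \emph{Dimer models and cluster categories of Grassmannians}, Proc. Lond. Math. Soc. 113 (2016), 213--260.

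\bibitem{BIRS} A. B. Buan, O. Iyama, I. Reiten and J. Scott, \emph{Cluster structures for 2-Calabi-Yau categories and unipotent groups}, Compos. Math. 145 (2009), 1035--1079.

\bibitem{DK} R. Dehy and B. Keller, \emph{On the combinatorics of rigid objects in 2-Calabi-Yau categories}, Int. Math. Res. Not. (2008).

\bibitem{GLS} C. Geiss, B. Leclerc and J. Schr\"oer, \emph{Rigid modules over preprojective algebras}, Invent. Math. 165 (2006), 589--632.

\bibitem{GHJ} S. Gratz, T. Holm and P. J\o rgensen, \emph{Cluster tilting subcategories and torsion pairs in Igusa--Todorov cluster categories of Dynkin type $A_\infty$}, Math. Z. 292 (2019), 33--56.

\bibitem{GK} S. Gratz and C. Korff, \emph{Ind-cluster algebras and infinite Grassmannians}, arXiv:2505.01228.

\bibitem{Hap} D. Happel, \emph{Triangulated categories in the representation theory of finite dimensional algebras}, Cambridge Univ. Press, 1988.

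\bibitem{HJ} T. Holm and P. J\o rgensen, \emph{On a cluster category of infinite Dynkin type, and the relation to triangulations of the infinity-gon}, Math. Z. 270 (2012), 277--295.

\bibitem{IT} K. Igusa and G. Todorov, \emph{Cluster categories coming from cyclic posets}, Comm. Algebra 43 (2015), 4367--4402; arXiv:1303.6697.

\bibitem{IY} O. Iyama and Y. Yoshino, \emph{Mutation in triangulated categories and rigid Cohen-Macaulay modules}, Invent. Math. 172 (2008), 117--168.

\bibitem{JKS} B. T. Jensen, A. King and X. Su, \emph{A categorification of Grassmannian cluster algebras}, Proc. Lond. Math. Soc. 113 (2016), 185--212.

\bibitem{Len} H. Lenzing, \emph{Nilpotente Elemente in Ringen von endlicher globaler Dimension}, Math. Z. 108 (1969), 313--324.

\bibitem{OPS} S. Oh, A. Postnikov and D. E. Speyer, \emph{Weak separation and plabic graphs}, Proc. Lond. Math. Soc. 110 (2015), 721--754.

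\bibitem{Pal} Y. Palu, \emph{Grothendieck group and generalized mutation rule for 2-Calabi-Yau triangulated categories}, J. Pure Appl. Algebra 213 (2009), 1438--1449.

\bibitem{SSW} F. Santos, C. Stump and V. Welker, \emph{Noncrossing sets and a Grassmann associahedron}, Forum Math. Sigma 5 (2017).

\bibitem{SvR} J. \v S\v tov\'\i\v cek and A.-C. van Roosmalen, \emph{2-Calabi-Yau categories with a directed cluster-tilting subcategory}, arXiv:1611.03836.

\bibitem{Tri} T. Tribone, \emph{Matrix factorizations with more than two factors}, arXiv:2102.06819.

\bibitem{ZZ} Y. Zhou and B. Zhu, \emph{Maximal rigid subcategories in 2-Calabi-Yau triangulated categories}, J. Algebra 348 (2011), 49--60.

\end{thebibliography}

\end{document}
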